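\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\psum}{\sideset{}{'}\sum}

\title{Non-radial localized patterns in the 2D Gray-Scott model:\\ existence thresholds and dihedral symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cadiot and Blanco proved, with computer assistance, that the planar Gray-Scott system has a non-radial localized stationary pattern at one value of its parameters $(\lambda_1,\lambda_2)$. We treat the whole parameter plane analytically. For a given value of $\sigma=\lambda_1\lambda_2$, non-radial patterns exist for some $\lambda_1$ if and only if $\sigma<1$. For every such $\sigma$ we determine the admissible range of $\lambda_1$ up to an absolute factor, and we find its exact asymptotics at both ends. The threshold tends to $2/9$ as $\sigma\to1$, and it is asymptotic to $\pi/(2M\log(1/\sigma))$ as $\sigma\to0$, where $M$ is the mass of the quadratic ground state. On an open set of parameters that meets every level $\sigma<1$, all the dihedral groups $D_k$, $k\ge2$, occur simultaneously as exact symmetry groups of patterns. For $\sigma\ge1$ every pattern is radial, and patterns exist exactly when $\lambda_1$ lies below a monotone curve.
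\end{abstract}

\section{Introduction}

The subject of this paper is the set of stationary solutions of the Gray-Scott model
\[
u_t=d_u\Delta u-uv^2+\theta_F(1-u),\qquad v_t=d_v\Delta v+uv^2-(\theta_F+\theta_K)v,\qquad x\in\R^2 .
\]
Here $d_u,d_v>0$ are diffusivities and $\theta_F,\theta_K>0$ are the feed and kill rates. The kinetics go back to \cite{GS}, and the simulations of Pearson \cite{Pearson} made the model a standard example in pattern formation. After rescaling $x$ and $v$, stationary solutions satisfy
\begin{equation}\label{GS}
-\Delta v+v=uv^2,\qquad -\Delta u+\sigma(u-1)=-a\,uv^2 ,
\end{equation}
where
\[
a=(\theta_F+\theta_K)\frac{d_v}{d_u},\qquad \sigma=\frac{\theta_F}{\theta_F+\theta_K}\,\frac{d_v}{d_u}.
\]
In the notation of \cite{CB} we have $a=\lambda_1$ and $\sigma=\lambda_1\lambda_2$, and the unknowns $(u_1,u_2)$ used there are a dilation of $(v,u-1+av)$. A \emph{localized pattern}, or simply a \emph{pattern}, is a classical solution of \eqref{GS} with $v\not\equiv0$ and $(u,v)\to(1,0)$ as $|x|\to\infty$. It is \emph{radial} if it is radially symmetric about some point.

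On the line, pulses were constructed by singular perturbation in \cite{DKZ}. Hale, Peletier and Troy \cite{HPT} found explicit pulses for $\sigma=1$ and $a<2/9$, where the system reduces to a scalar equation. Pulses with $\sigma\ne1$ were validated numerically in \cite{BMLM}.

In the plane, Wei \cite{Wei} constructed radial spots in a singular limit, and Kolokolnikov and Wei \cite{KW} constructed radial rings. Multi-spot solutions on bounded domains were obtained in \cite{WW1}. Non-existence results can be found in \cite{Castelli,Sato}.

Non-radial patterns on $\R^2$ are less understood. Approximate dihedral patterns near a Turing instability are studied in \cite{HBL}. Cadiot and Blanco \cite{CB} gave computer-assisted proofs of four patterns of \eqref{GS}, each of which is a limit of periodic solutions. Two are spikes, at $(\lambda_1,\lambda_2)=(1/9,9)$ and $(1/9,10)$, and one is a ring. The fourth is a non-radial $D_4$-symmetric ``leaf'' at $(0.0566,3.74)$. The method has since been extended to stability \cite{Cadiot} and, for the Swift-Hohenberg equation, to other dihedral groups \cite{BC}. To our knowledge, the leaf is the only non-radial pattern of \eqref{GS} whose existence had been proved.

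We ask for which parameters non-radial patterns exist. Let $\mathcal A(\sigma)$ be the set of $a>0$ for which \eqref{GS} has one, and put
\[
\Lambda_-(\sigma)=\sup\{s\ge0:(0,s)\subset\mathcal A(\sigma)\},\qquad \Lambda_+(\sigma)=\sup\mathcal A(\sigma).
\]
Let $U_0$ be the positive radial decaying solution of $-\Delta U+U=U^2$, and let $M=\int U_0^2\approx31$. Our main result, Theorem \ref{th:main}, is that $\mathcal A(\sigma)\neq\emptyset$ if and only if $\sigma<1$, and that for such $\sigma$
\begin{equation}\label{main1}
\frac{C^{-1}}{\log(e/\sigma)}\le\Lambda_-(\sigma)\le\Lambda_+(\sigma)\le\min\Big\{\frac29,\frac{C}{\log(e/\sigma)}\Big\}
\end{equation}
with an absolute constant $C$. Moreover,
\begin{equation}\label{main2}
\lim_{\sigma\to1^-}\Lambda_\pm(\sigma)=\frac29,\qquad \lim_{\sigma\to0^+}\Lambda_\pm(\sigma)\log\frac1\sigma=\frac{\pi}{2M}.
\end{equation}
The last constant is half of the corresponding one for radial patterns. Hence there is a window with $\sigma<1$ in which patterns exist and all of them are radial.

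We also show that, if $\sigma<1$ and $a(1-\sigma)/\sqrt\sigma$ is small, with $a$ bounded away from $2/9$ from below, then every group $D_k$, $k\ge2$, is the exact symmetry group of a pattern (Theorem \ref{th:polygon}). In particular, for any feed and kill rates, there are infinitely many non-radial patterns as soon as $d_v/d_u$ is small enough. As in \cite{CB}, we obtain $D_4$-symmetric patterns that are limits of periodic solutions (Theorem \ref{th:periodic}). For $\sigma\ge1$ we prove that all patterns are radial and that they exist exactly for $a<a^*(\sigma)$ (Theorem \ref{th:coop}). This covers the parameters of both spikes of \cite{CB} and shows that those spikes are radial.

The non-radial patterns consist of $k$ spots at the vertices of a regular polygon. Spots attract each other through $v$, and for $\sigma<1$ they repel each other at long range through $u$. Balancing such forces by a Lyapunov-Schmidt reduction is the idea of del Pino, Kowalczyk and Wei \cite{dPKW} for the Gierer-Meinhardt system; see also \cite{WW2} for the FitzHugh-Nagumo system. In those works the small parameter is chosen after the number of spots. Here we need estimates that are uniform in $k$, although the net force on a spot is only of order $1/k$ and the system has no gradient structure. We obtain them by comparing a configuration with its mirror image (Lemma \ref{lem:force}). The same lemma applies to arbitrary configurations, and it gives the radial symmetry needed for the sharp constant in \eqref{main2}. For $\sigma\ge1$ we use moving planes for cooperative systems, as in \cite{BS}, and a degree argument in the spirit of the work on monotone systems in \cite{RMV}.

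Section \ref{sec:setup} collects the preliminary material. Section \ref{sec:force} estimates the force on a spot, and Section \ref{sec:reduction} sets up the polygonal construction. Section \ref{sec:coop} treats the case $\sigma\ge1$. The theorems for $\sigma<1$ are proved in Section \ref{sec:proofs}, and the kernel estimates in Appendix \ref{app}.

\section{Set-up of the problem}\label{sec:setup}

\subsection{Kernels and function spaces}

We write $\jx=1+|x|$ and $B_r=\{|x|<r\}$. The letter $A$ denotes an absolute exponent and $C$ a positive constant. Both may change from line to line. Unless stated otherwise, $C$ depends only on the numbers $b_0$ and $m_*$ fixed below. Let
\[
\|f\|_X=\operatorname*{ess\,sup}e^{3|x|/2}|f(x)|,\qquad \|f\|_\beta=\int e^{\beta|x|}|f|\quad(\beta\in\{0,5/4\}),\qquad \|f\|=\|f\|_{5/4},
\]
and denote the corresponding spaces by $X$ and $L^1_\beta$. Note that $\|f\|\le C\|f\|_X$. We also set
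\[
\rho(x_1,x_2)=(-x_1,x_2),\qquad f^\rho=f\circ\rho,\qquad [f]=f-f^\rho .
\]
Unless specified, ``even'' and ``odd'' refer to $\rho$.

The kernel of $(\mu-\Delta)^{-1}$ is $G_\mu(x)=\frac1{2\pi}K_0(\sqrt\mu|x|)$. Since $z^{1/2}e^zK_0(z)$ is increasing,
\begin{equation}\label{K0}
K_0(\sqrt\mu\, r)\le (r'/r)^{1/2}e^{\sqrt\mu(r'-r)}K_0(\sqrt\mu\, r'),\qquad 0<r\le r'.
\end{equation}
Together with $K_1(z)\le C(1+1/z)K_0(z)$, this gives
\begin{equation}\label{G1}
|G_1*f|\le C\|f\|_XK_0(\jx),\qquad |G_1*f|+|\nabla G_1*f|\le C\|f\|_Xe^{-|x|}.
\end{equation}
For $0<\sigma<1$ let
\[
H=G_\sigma-G_1=(1-\sigma)G_\sigma*G_1>0 .
\]
Differentiating $\nabla G_\mu$ with respect to $\mu$ and using $(zK_1)'=-zK_0$, we find
\[
\nabla H(x)=-x\,j(|x|),\qquad j(r)=\frac1{4\pi}\int_\sigma^1K_0(\sqrt\mu\, r)\,d\mu,\qquad \max H=H(0)=\frac{\log(1/\sigma)}{4\pi}.
\]
Put $J(r)=j(1+\max\{r,0\})$ and $\widetilde J(r)=\sup_{s\ge0}e^{-2s/3}J(r-s)$.

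\begin{lemma}\label{lem:kernel}
The following hold for $0<\sigma<1$ and $r,s\ge0$, with constants independent of $\sigma$.
\begin{enumerate}
\item[(a)] $J(r-s)\le\langle s\rangle e^sJ(r)$ and $J(r)\le\widetilde J(r)\le C(1-\sigma)\langle r\rangle^{-2}e^{-\sqrt\sigma r/2}$. If $\sigma\le1/64$, then $\widetilde J(r)\le CJ(r)$ and $J(r)\ge e^{-r/4}/C$.
\item[(b)] $|\nabla H|\le C(1-\sigma)$, and $|\partial_iH*f(z)|\le C\langle z_i\rangle J(|z|)\|f\|$ for $i=1,2$.
\item[(c)] For $p,x\in\R^2$,
\[
\big|[(H*f)(\cdot-p)](x)\big|\le C\jx^2J(|p|-|x|)\big(|p_1|\,\|f\|+\|[f]\|\big).
\]
\item[(d)] Let $\Xi\ge0$ be radial, with $\|\Xi\|_X\le C_1$ and $\Xi\ge1/C_1$ on $B_1$. Then the radial function $W=H*\Xi$ satisfies $C^{-1}rJ(r)\le-W'(r)\le CrJ(r)$ for $r\ge C$, where $C$ depends only on $C_1$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix \ref{app}.

\subsection{First properties of localized patterns}

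\begin{lemma}\label{lem:basic}
Let $(u,v)$ be a pattern and let $N=uv^2$. Then $0<u<1$, $v>0$, $v=o(e^{-|x|})$, and
\begin{equation}\label{rep}
v=G_1*N,\qquad u=1-aG_\sigma*N=1-av+a(\sigma-1)G_\sigma*v .
\end{equation}
If $\sigma\le1$, then $a<2/9$ and $a\log(e/\sigma)\le C$.
\end{lemma}

\begin{proof}
The maximum principle for $-\Delta u+(\sigma+av^2)u=\sigma$ gives $u>0$. The formulas \eqref{rep} hold for all bounded solutions, and they give $v>0$ and $u<1$. By comparison, $v=O(e^{-9|x|/10})$. Hence $N\in X$, and \eqref{G1} gives $v=o(e^{-|x|})$.

We record a consequence that will be used twice.
\begin{quote}
(S) Let $\Phi$ be continuous and non-increasing on $\R$, with $\Phi(-\infty)>\max v$, $\Phi(+\infty)=0$ and $\inf_{t\ge0}e^t\Phi(t)>0$. Then some translate $\Phi(x_1-t)$ lies above $v$ and touches it.
\end{quote}
Indeed, $\Phi(x_1-t)>v$ for large $t$, and $v/\Phi(x_1-t)\to0$ as $|x|\to\infty$, locally uniformly in $t$. So we may decrease $t$ until contact occurs.

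Suppose that $\sigma\le1$ and $a\ge2/9$. By \eqref{rep}, $v$ is a subsolution of $-\Delta v+v=v^2-\frac29v^3$. The strong maximum principle gives $\max v<3$. The function $\Phi(x_1)=3/(1+e^{x_1})$ solves this equation, so (S) contradicts the strong maximum principle.

Finally, let $m=\sup_x\int_{x+B_1}N>0$. Since $G_1$ has a logarithmic singularity and decays exponentially, $\sup_x\|v\|_{L^2(x+B_1)}\le Cm$. As $N\le v^2$, we get $m\le Cm^2$, so $m\ge1/C$. On the other hand, $aG_\sigma*N<1$ gives $aK_0(\sqrt\sigma)m\le2\pi$. For $\sigma\le1$ we have $K_0(\sqrt\sigma)\ge\log(e/\sigma)/C$, which completes the proof.
\end{proof}

\subsection{The scalar ground state}

We use the following known result. For $b>0$ it is \cite[Theorem 2]{LRN} with exponents $(p,q)=(3,2)$, after scaling. For $b=0$ see \cite{GNN,Kwong,Weinstein}.

\begin{prop}\label{prop:U}
For $0\le b<2/9$, the equation $-\Delta U+U=U^2-bU^3$ on $\R^2$ has, up to translations, a unique positive solution $U_b$ that tends to zero at infinity. It is radial and decreasing, and $bU_b<1$. The kernel of $-\Delta+1-2U_b+3bU_b^2$ in $L^2$ is spanned by $\partial_1U_b$ and $\partial_2U_b$.
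\end{prop}

Fix $b_0<2/9$. For $0\le b\le b_0$ we write
\[
U=U_b,\qquad \bar n=\bar n_b=U^2-bU^3,\qquad Q=2U-3bU^2 ,
\]
so that $U=G_1*\bar n$. The map $b\mapsto\bar n_b\in X$ is continuous. This follows from uniqueness and the implicit function theorem, applied to $n=(G_1*n)^2-b(G_1*n)^3$ in the radial part of $X$. Consequently $C^{-1}K_0(\jx)\le U\le CK_0(\jx)$ and $|\nabla U|\le Ce^{-|x|}$.

Since $\int x_1\partial_1\bar n=-\int\bar n<0$, we can fix $r_0$ such that
\[
Z=x_1\one_{B_{r_0}}
\]
satisfies $\int Z\partial_1\bar n<0$ for all $b\in[0,b_0]$. We also have $\int Z\partial_1U\le-1/C$.

\begin{lemma}\label{lem:linear}
Let $Y$ be either the subspace $X_e\subset X$ of functions even in $x_2$, or the subspace of odd functions in $L^1_\beta$. Then
\[
(f,c)\longmapsto\Big(f-Q\,(G_1*f)-cZ,\ \int fZ\Big)
\]
is an isomorphism of $Y\times\R$, and its inverse is bounded uniformly in $b\in[0,b_0]$.
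\end{lemma}

\begin{proof}
The operator $f\mapsto Q\,(G_1*f)$ gains a derivative and exponential decay. Hence it is compact, and it depends continuously on $b$. It therefore suffices to prove injectivity.

Let $(f,c)$ be in the kernel. Since $G_1*(Q\partial_1U)=\partial_1U$, testing with $\partial_1U$ gives $c=0$. Then $G_1*f$ lies in the kernel described in Proposition \ref{prop:U}. By parity, $f$ is a multiple of $\partial_1\bar n$, and $\int fZ=0$ forces $f=0$.
\end{proof}

\section{Computing the force on a spot}\label{sec:force}

Fix $m_*\ge1$. Consider $b\in(0,b_0]$, $\sigma\in(0,1)$, a finite set $P\subset\R^2$ containing $0$, a function $N$ and a real number $c$. Let $S_p$ be the Voronoi cell of $p\in P$, let $S=S_0$, and set
\[
n_p=(\one_{S_p}N)(p+\cdot),\qquad v=G_1*N,\qquad w=b\big(H*N-(H*N)(0)\big).
\]
We call these data an \emph{$\eta$-cluster} if the following conditions hold.
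\begin{enumerate}
\item[(C1)] Distinct points of $P$ are at distance at least $1/\eta$, $b(1-\sigma)\le\eta$, and $|\nabla w|\le\eta$.
\item[(C2)] $\|n_p-m_p\bar n\|_X\le\eta$ for some $m_p\in[1/m_*,m_*]$, with $m_0=1$.
\item[(C3)] $n_0=\one_S(v^2-bv^3-wv^2)+cZ$ and $\int n_0Z=0$.
\end{enumerate}
The multiplier $c$ measures the horizontal force on the spot at the origin. Put
\[
\phi_p=[n_p],\qquad h_p=-p_1,\qquad \xi_p=|h_p|+\|\phi_p\| ,
\]
and let $\sum'$ denote the sum over $P\setminus\{0\}$. The point of the next lemma is that every error term is proportional to a quantity that measures asymmetry.

\begin{lemma}\label{lem:force}
There is $\eta_0=\eta_0(b_0,m_*)>0$ such that every $\eta$-cluster with $\eta\le\eta_0$ satisfies
\begin{align}
\|\phi_0\|+\int\big|[\one_Sv^3]\big|&\le C\psum\xi_p\big(b\widetilde J(|p|)+e^{-|p|/3}\big),\label{F1}\\
\Big|c+\psum\kappa_ph_p\,bJ(|p|)\Big|&\le C\psum\big(\eta|h_p|+\|\phi_p\|\big)\,bJ(|p|)+C\psum\xi_p|p|^Ae^{-|p|},\label{F2}
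\end{align}
for some numbers $\kappa_p\in[1/C,C]$.
\end{lemma}

\begin{proof}
Suppose that $P$ is $L$-separated, with $L\ge1$. For $x\in S$ and $p\ne0$ we have $|x-p|\ge t:=\max\{|x|,L/2\}$. Summing over annuli of width one gives
\begin{equation}\label{tail}
\psum e^{-|x-p|}\le C\langle t\rangle e^{-t}\le CL^{-1}\jx^2e^{-|x|}\qquad(x\in S).
\end{equation}
With \eqref{G1}, (C1) and (C2), this yields
\begin{equation}\label{close}
|v-U|+|\nabla(v-U)|\le C\eta\jx^2e^{-|x|}\quad\text{on }S,\qquad |w|\le\eta|x| .
\end{equation}
Let $S'=S\cap\rho S$. Outside $S'$ we have $2\eta|x|\ge1$. In particular, $B_{r_0}\subset S'$.

\emph{Step 1: the equation for $\phi_0$.} Put $v_p=(G_1*n_p)(\cdot-p)$, $w_p=b(H*n_p)(\cdot-p)$, and
\[
\widetilde Q=(v+v^\rho)(1-w)-b\big(v^2+vv^\rho+(v^\rho)^2\big).
\]
By (C3), $\phi_0=\widetilde Q[v]-(v^\rho)^2[w]+2cZ$ on $S'$. Therefore
\begin{equation}\label{odd}
\phi_0-Q\,(G_1*\phi_0)-2cZ=E+F,\qquad F=F^0+\psum(F_p^1+F_p^2),
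\end{equation}
where
\begin{gather*}
E=(\one_{S'}\widetilde Q-Q)(G_1*\phi_0)-\one_{S'}(v^\rho)^2\,b\,(H*\phi_0),\\
F^0=\one_{S\triangle\rho S}\,\phi_0,\qquad F_p^1=\one_{S'}\widetilde Q[v_p],\qquad F_p^2=-\one_{S'}(v^\rho)^2[w_p].
\end{gather*}
By \eqref{close},
\begin{equation}\label{coef}
|\one_{S'}\widetilde Q-Q|\le C\eta\jx^Ae^{-|x|},\qquad |\one_{S'}(v^\rho)^2-U^2|\le C\eta\jx^Ae^{-2|x|}.
\end{equation}
Since $H*\phi_0$ is odd, Lemma \ref{lem:kernel}(b) gives
\begin{equation}\label{self}
|b\,H*\phi_0|\le Cb(1-\sigma)|x|\,\|\phi_0\|_0 .
\end{equation}
Also $\int\jx^Ae^{(\beta-1)|x|}G_1(x-y)\,dx\le Ce^{\beta|y|}$ for $\beta\in\{0,5/4\}$. Hence $\|E\|_\beta\le C\eta\|\phi_0\|_\beta$. For small $\eta_0$, Lemma \ref{lem:linear} then gives
\begin{equation}\label{lin}
\|\phi_0\|_\beta\le C\|F\|_\beta,\qquad \|E\|_\beta\le C\eta\|F\|_\beta .
\end{equation}

\emph{Step 2: the short-range terms.} The set $S\setminus\rho S$ is covered by the wedges
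\[
\{x:\ x\cdot p\le|p|^2/2<x\cdot\rho p\},\qquad p\in P\setminus\{0\}.
\]
Such a wedge lies in $\{|x|\ge|p|/2\}$. It meets each circle centered at $0$ in a set of angular measure at most the angle between $p$ and $\rho p$, which is at most $\pi|h_p|/|p|$. On $S\triangle\rho S$ we have $|\phi_0|\le C\jx^Ae^{-2|x|}$ by (C3). Thus
\begin{equation}\label{F0}
\|F^0\|_\beta\le C\psum|h_p||p|^Ae^{-(1-\beta/2)|p|}.
\end{equation}
Next,
\[
[v_p](x)=(G_1*\phi_p)(x-p)+(G_1*n_p^\rho)(x-p)-(G_1*n_p^\rho)(x-\rho p).
\]
By \eqref{G1}, the difference of the last two terms is at most $C|h_p|(e^{-|x-p|}+e^{-|x-\rho p|})$; here we use the gradient bound when $|h_p|\le1$. For the first term we use
\[
G_1(x-p-y)\le C\big(1+|x-p-y|^{-1/2}\big)e^{|y|-|x-p|}.
\]
On $S'$ we have $|x-p|\ge\max\{|x|,|p|-|x|\}$. Therefore
\[
(\beta-1)|x|-|x-p|\le-(2-\beta)\max\{|x|,|p|/2\},
\]
and the same holds with $\rho p$ in place of $p$. Integrating first in $x$, we obtain
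\begin{equation}\label{Fp1}
\|F^1_p\|_\beta\le C\xi_p|p|^Ae^{-(1-\beta/2)|p|}.
\end{equation}

\emph{Step 3: the long-range terms.} By Lemma \ref{lem:kernel}(c),
\begin{equation}\label{wp}
|[w_p](x)|\le C\jx^2\,bJ(|p|-|x|)\,\xi_p .
\end{equation}
Hence $\|F_p^2\|_0\le C\xi_pbJ(|p|)$ and $\|F_p^2\|_{5/4}\le C\xi_pb\widetilde J(|p|)$. Together with \eqref{lin}--\eqref{Fp1}, this proves the bound for $\|\phi_0\|$ in \eqref{F1}.

The function $|[\one_Sv^3]|$ is at most $C\jx^Ae^{-2|x|}\big(|G_1*\phi_0|+\sum'|[v_p]|\big)$ on $S'$, and at most $C\jx^Ae^{-2|x|}$ on $S\triangle\rho S$. So Step 2 gives the rest of \eqref{F1}.

Testing \eqref{odd} with $\partial_1U$ gives
\[
2c\,\Big|\int Z\partial_1U\Big|=\int(E+F)\,\partial_1U .
\]
By the estimates above with $\beta=0$, the contributions of $E$, $F^0$ and the $F_p^1$ are bounded by the right-hand side of \eqref{F2}. In $\int F_p^2\,\partial_1U$ we replace $\one_{S'}(v^\rho)^2$ by $U^2$, and then $n_p$ by $m_p\bar n$. By \eqref{coef}, \eqref{wp} and Lemma \ref{lem:kernel}(c) with $f=n_p-m_p\bar n$, the error is at most $C(\eta|h_p|+\|\phi_p\|)bJ(|p|)$. What remains is
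\[
-2bm_p\int U^2\partial_1U\,(H*\bar n)(x-p)\,dx=\frac23\,bm_p\,h_p\frac{W'(|p|)}{|p|},\qquad W=H*(U^3*\bar n).
\]
Lemma \ref{lem:kernel}(d) now gives \eqref{F2}.
\end{proof}

\section{Setting up the polygonal construction}\label{sec:reduction}

\subsection{Reduction to one equation}

Let $k\ge2$, $L\ge1$ and $R=L/(2\sin(\pi/k))$. Let $g_0,\dots,g_{k-1}$ be the rotations about $(-R,0)$ by multiples of $2\pi/k$. The set $P=\{g_i(0)\}$ consists of the vertices of a regular polygon with side $L$. The cell $S$ is a sector with opening $2\pi/k$, and $h_p=|p|^2/(2R)$. For $n\in X_e$ define
\[
N=\sum_i n\circ g_i^{-1},
\]
and define $v$ and $w$ as in Section \ref{sec:force}. These functions are linear in $n$ and $D_k$-invariant. Put
\[
\delta=b(1-\sigma)\min\{k,\sigma^{-1/2}\}.
\]
A disc of radius $r$ contains at most $C\langle r\rangle$ vertices. Hence
\begin{equation}\label{count}
b(1-\sigma)\sum_{p\in P}e^{-\sqrt\sigma|x-p|/2}\le C\delta\qquad(x\in\R^2).
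\end{equation}

\begin{lemma}\label{lem:red}
There is $\eta_1=\eta_1(b_0)>0$ with the following property. If $L^{-1}+\delta\le\eta_1$, the problem
\begin{equation}\label{proj}
n=\one_S(v^2-bv^3-wv^2)+cZ,\qquad\int nZ=0
\end{equation}
has a solution $(n,c)\in X_e\times\R$ with $\|n-\bar n\|_X+|c|\le C(L^{-1}+\delta)$. It defines a $C(L^{-1}+\delta)$-cluster with $m_*=1$. Moreover $|\nabla w|\le C\delta$ and $v\ge U/2$, and $(n,c)\in L^1\times\R$ depends continuously on $(b,L)$.
\end{lemma}

\begin{proof}
For any $n\in X_e$, the estimates \eqref{G1}, \eqref{tail}, \eqref{count} and Lemma \ref{lem:kernel}(a),(b) give
\begin{equation}\label{fields}
|v-G_1*n|\le CL^{-1}\jx^2e^{-|x|}\|n\|_X\quad\text{on }S,\qquad |\nabla w|\le C\delta\|n\|_X .
\end{equation}
Write the first equation in \eqref{proj} as $f-Q\,(G_1*f)-cZ=\mathcal R(f)$, where $f=n-\bar n$ and
\[
\mathcal R(f)=\one_S(v^2-bv^3-wv^2)-\bar n-Q\,(G_1*f).
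\]
We have $|x|\ge L/2$ outside $S$, and $\jx^Ae^{-2|x|}\in X$. So \eqref{fields} gives, for $\|f\|_X\le1$,
\[
\|\mathcal R(0)\|_X\le C(L^{-1}+\delta),\qquad\|D\mathcal R(f)\|_{X\to X}\le C(\|f\|_X+L^{-1}+\delta).
\]
By Lemma \ref{lem:linear} and the contraction principle, there is a unique solution in a fixed small closed ball, and it obeys the stated bound.

The solution $n$ is supported in $S$, so each $n_p$ is a rotation of $n$. This gives (C1)--(C3). By \eqref{G1}, $G_1*n\ge U/2$, and hence $v\ge U/2$.

If $(b,L)$ converges, then along a subsequence $c$ converges and $n$ converges weakly-$*$. The functions $v$ and $w$ then converge locally uniformly. By \eqref{proj}, $n$ converges almost everywhere to a solution in the same ball. Uniqueness and dominated convergence give continuity.
\end{proof}

\subsection{The sign of the multiplier}

\begin{lemma}\label{lem:sign}
For every sufficiently large $L_0$ there is $\delta_0=\delta_0(b_0,L_0)>0$ such that the following hold for all $k\ge2$, $\sigma\in(0,1)$ and $b\in(0,b_0]$ with $\delta\le\delta_0$.
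\begin{enumerate}
\item[(a)] $c>0$ when $L=L_0$.
\item[(b)] For fixed $k$ and $\sigma$, we have $c<0$ for all large $L$, uniformly for $b$ bounded away from zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $n_p$ is $n$ rotated by an angle at most $C|p|/R$. A circle $|x|=r$ meets $\partial S$ in at most four points. By \eqref{proj} and \eqref{close}, the total variation of $n$ on this circle is at most $C\langle r\rangle^Ae^{-2r}$. Hence $\|n_p-n\|\le C|p|/R$, and so
\[
\xi_p\le\|\phi_0\|+C|p|^2/R .
\]
By Lemma \ref{lem:kernel}(a) and \eqref{count},
\[
\psum|p|^2\,b\widetilde J(|p|)\le C\delta,\qquad \psum|p|^2e^{-|p|/3}\le C/L .
\]
We can therefore absorb $\|\phi_0\|$ into the left-hand side of \eqref{F1}. Using also \eqref{self} and \eqref{wp}, we get
\begin{equation}\label{curv}
\|\phi_0\|+\int\big|[\one_Sv^3]\big|\le\frac CR,\qquad |[w](x)|\le\frac{C\delta}R\,\jx^Ae^{|x|}.
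\end{equation}

In $S$ we have $-\Delta v+v=v^2-bv^3-wv^2+cZ$. On $\partial S$ we have $\partial_\nu v=0$ by symmetry, and the outer normal satisfies $\nu_1=-\sin(\pi/k)=-L/(2R)$. Write $w=w_e+\frac12[w]$, with $w_e$ even. Multiplying the equation by $\partial_1v$ and integrating over $S$, we find
\begin{align*}
-c\int Z\partial_1v={}&\frac L{2R}\int_{\partial S}\Big(\frac{|\nabla v|^2+v^2}2-\frac{(1-w_e)v^3}3+\frac{bv^4}4\Big)\\
&+\frac13\int_Sv^3\partial_1w_e-\frac16\int_S[w]\,\partial_1(v^3).
\end{align*}
On $\partial S$ we have $|x|\ge L/2$, so the first integrand is at least $v^2/4\ge U^2/16$ by \eqref{close}. Since $\partial S$ contains a unit segment inside $B_{L/2+1}$, the first term is at least $\gamma_0/R$, where $\gamma_0>0$ depends only on $L$ and $b_0$.

The function $\partial_1w_e$ is odd and bounded by $C\delta$, so
\[
\int_Sv^3\partial_1w_e=\frac12\int[\one_Sv^3]\,\partial_1w_e .
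\]
By \eqref{curv} and \eqref{close}, the last two terms are therefore at most $C\delta/R$ in absolute value. As $\int Z\partial_1v<0$, we conclude that $c>0$ once $C\delta<\gamma_0$.

(b) We have $\|\phi_p\|\le C$ and $h_p\ge L\sin(\pi/k)\to\infty$. Since $\sigma<1$, the formula for $j$ shows that $r^Ae^{-r}=o(J(r))$ as $r\to\infty$. Hence \eqref{F2} gives, with $\eta=C(L^{-1}+\delta)$,
\[
c\le-\big(C^{-1}-C\eta-o(1)\big)\psum h_p\,bJ(|p|)<0 .\qedhere
\]
\end{proof}

\section{The cooperative case $\sigma\ge1$}\label{sec:coop}

\begin{theorem}\label{th:coop}
For $\sigma\ge1$, every pattern is radial and $v$ is radially non-increasing. There is a non-decreasing function $a^*$ on $[1,\infty)$, with $a^*(1)=2/9$ and $a^*(\sigma)\le\sigma/4$, such that patterns exist if and only if $a<a^*(\sigma)$.
\end{theorem}

\begin{proof}
\emph{Step 1: symmetry.} Let $z=u-1+av\ge0$, so that $-\Delta z+\sigma z=a(\sigma-1)v$. Let $v_t,z_t$ be the reflections of $v,z$ in the line $x_1=t$. On $\Sigma_t=\{x_1>t\}$, the differences $\psi=v-v_t$ and $\zeta=z-z_t$ satisfy
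\[
-\Delta\zeta+\sigma\zeta=a(\sigma-1)\psi,\qquad -\Delta\psi+\psi=c_1\psi+v^2\zeta .
\]
Here $c_1$ is bounded, and $c_1\le2(1+\max z)v$ where $\psi>0$. Testing with $\zeta^+$ and $\psi^+$ gives $\|\zeta^+\|_{L^2}\le a\|\psi^+\|_{L^2}$ and then
\[
\|\psi^+\|_{H^1}^2\le C'\|v\|_{L^4(\Sigma_t\cap\{\psi>0\})}\|\psi^+\|_{H^1}^2 ,
\]
where $C'$ depends on the pattern but not on $t$. So $\psi\le0$ and $\zeta\le0$ whenever this $L^4$ norm is less than $1/C'$, and in particular for large $t$.

Decrease $t$ as long as these inequalities hold. At the last value, the strong maximum principle gives $\psi\equiv0$ or $\psi<0$. In the second case, dominated convergence would allow us to decrease $t$ further. Thus $v$ is symmetric and monotone about a line in every direction. All these lines pass through the barycenter of $v$, which proves the first claim.

\emph{Step 2: compactness.} By \eqref{rep}, the function $V=av$ solves
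\begin{equation}\label{V}
-\Delta V+V=a^{-1}V^2\big(1-V+(\sigma-1)G_\sigma*V\big).
\end{equation}
The strong maximum principle shows that $s=\max V$ satisfies
\begin{equation}\label{smax}
a<s(1-s/\sigma).
\end{equation}
In particular $a<s<\sigma$ and $a<\sigma/4$.

Let $\mathcal E$ be the space of continuous radial functions with norm $\sup e^{|x|/2}|V|$. Let $\mathcal O$ be the set of points of $(0,\infty)\times[1,\infty)$ that have a neighborhood over which the solutions of \eqref{V} in $\mathcal E$ are bounded. This set is relatively open. We claim that
\begin{equation}\label{claim}
\text{if there is a pattern $V_*$ at $(a_*,\sigma_*)$, then }(0,a_*]\times[\sigma_*,\infty)\subset\mathcal O .
\end{equation}
Let $a\le a_*$ and $\sigma\ge\sigma_*$. Let $V_m\in\mathcal E$ be patterns whose parameters tend to $(a,\sigma)$, and choose $r_m$ with $V_m(r_me_1)=a/2$. For $|x|>r_m$ and large $m$ we have $-\Delta V_m+V_m/4\le0$. So $V_m$ is bounded in $\mathcal E$ if $r_m$ is bounded.

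Otherwise, a subsequence of $V_m(r_me_1+\cdot)$ converges to a non-increasing solution $\Phi(x_1)$ of \eqref{V} with $\Phi(0)=a/2$ and $-\Phi''+\Phi\ge0$. By \eqref{smax} for $V_*$, the equation $s(1-s/\sigma)=a$ has two roots, and $a<s_-<\max V_*<s_+$. The limits of $\Phi$ are constant solutions of \eqref{V}. Hence $\Phi(+\infty)=0$ and $\Phi(-\infty)\in\{s_-,s_+\}$.

Suppose that $\Phi(-\infty)=s_+$. Since $-\Phi''+\Phi\ge0$, we have $\inf_{t\ge0}e^t\Phi(t)>0$. By (S), a translate of $\Phi$, still denoted $\Phi$, touches $V_*$ from above. The function
\[
(\sigma-1)G_\sigma*V_*=V_*-G_\sigma*(V_*-\Delta V_*)
\]
increases with $\sigma$, and $a^{-1}\ge a_*^{-1}$. Therefore $V_*$ is a subsolution of
\[
-\Delta V+V=a^{-1}V^2\big(1-V+(\sigma-1)G_\sigma*\Phi\big),
\]
of which $\Phi$ is a solution. This contradicts the strong maximum principle.

Suppose that $\Phi(-\infty)=s_-$. The functions $\psi=s_--\Phi$ and $\zeta=\sigma G_\sigma*\psi$ are positive, tend to zero at $-\infty$, and satisfy
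\[
-\psi''=c_1\psi+c_2\zeta,\qquad-\zeta''=\sigma(\psi-\zeta),
\]
with $c_1=\Phi/s_--\Phi^2/a$ and $c_2=(1-1/\sigma)\Phi^2/a$. At $-\infty$, the sum $c_1+c_2$ tends to $1-s_-^2/(a\sigma)$, which is positive because $s_-s_+=a\sigma$. Take $\tau=0$ if $\sigma=1$, and otherwise take $\tau\sigma>0$ slightly less than $c_2(-\infty)$. Then $\psi+\tau\zeta$ is positive and concave near $-\infty$, and it tends to zero there. This is impossible, and \eqref{claim} follows.

\emph{Step 3: degree.} Applying $G_1*$ to \eqref{V} gives a fixed point problem for a compact map of $\mathcal E$. Its non-zero fixed points are patterns, and they have norm greater than $a$. Their total Leray-Schauder degree is therefore well defined and locally constant on $\mathcal O$.

For $\sigma=1$ and $a<2/9$, Proposition \ref{prop:U} shows that the only non-zero fixed point is $aU_a$ and that it is non-degenerate. By \eqref{claim}, the degree is $\pm1$ on $(0,2/9)\times[1,\infty)$. Now suppose that there is a pattern at $(a_*,\sigma_*)$. By \eqref{claim} again, the degree is $\pm1$ on a neighborhood of $(0,a_*]\times[\sigma_*,\infty)$, so patterns exist there. Hence, for each $\sigma$, the admissible values of $a$ form an open interval $(0,a^*(\sigma))$ that grows with $\sigma$. Lemma \ref{lem:basic} gives $a^*(1)=2/9$.
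\end{proof}

\section{Existence and non-existence of non-radial patterns}\label{sec:proofs}

\subsection{Polygonal patterns}

\begin{theorem}\label{th:polygon}
\begin{enumerate}
\item[(a)] For every $a_0<2/9$ there is $\delta_*>0$ with the following property. If $0<a\le a_0$, $0<\sigma<1$, $k\ge2$ and
\[
a\min\Big\{k\log\frac1\sigma,\ \frac{1-\sigma}{\sqrt\sigma}\Big\}\le\delta_* ,
\]
then \eqref{GS} has a pattern whose symmetry group is exactly $D_k$. In particular, all $k\ge2$ occur at the same parameters when $a(1-\sigma)/\sqrt\sigma\le\delta_*$.
\item[(b)] Let $k\ge1$ and $0<\eps<1$. There is $\sigma_0>0$ such that, if $\sigma<\sigma_0$ and
\[
a\log\frac1\sigma\le(1-\eps)\frac{\pi}{kM},
\]
then \eqref{GS} has a pattern that is radial if $k=1$ and has symmetry group exactly $D_k$ if $k\ge2$.
\end{enumerate}
\end{theorem}

The case $k=1$ of (b) recovers radial spots of the type found in \cite{Wei}.

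\begin{proof}
Consider the solution of Lemma \ref{lem:red}, and put
\[
T=b\,(H*N)(0),\qquad \alpha(b,L)=\frac{b}{(1+T)^2}.
\]
We have $T>0$, because $H*N=(1-\sigma)G_\sigma*v$. If $c=0$, then $N=(1-bv-w)v^2$ on the whole plane, by symmetry. Since $1-bv-w=1+T-bG_\sigma*N$, the pair
\[
\hat u=\frac{1-bv-w}{1+T},\qquad \hat v=(1+T)v
\]
satisfies $\hat v=G_1*(\hat u\hat v^2)$ and $\hat u=1-\alpha\,G_\sigma*(\hat u\hat v^2)$. It is thus a pattern with parameters $(\alpha,\sigma)$, and we have to solve $\alpha=a$ and $c=0$.

Two bounds on $T$ are available:
\begin{equation}\label{T}
T\le\frac{bk\log(1/\sigma)}{4\pi}\int|n|,\qquad T\le Cb\,\frac{1-\sigma}{\sqrt\sigma}.
\end{equation}
The first follows from $0<H\le H(0)$. For the second, Lemma \ref{lem:kernel}(a),(b) give
\[
|(H*n_p)(-p)|\le C(1-\sigma)\int_{|p|}^\infty\langle s\rangle^{-1}e^{-\sqrt\sigma s/2}\,ds ,
\]
and we sum over $p$ using $\#(P\cap B_s)\le C\langle s\rangle$.

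We let $b$ vary in an interval $[a,\tau a]$.

In case (a), fix $\tau>1$ with $b_0:=\tau a_0<2/9$, and fix $L_0$ and $\delta_0$ as in Lemma \ref{lem:sign}. Since $1-\sigma\le\log(1/\sigma)$, we have $\delta\le\tau\delta_*$. By \eqref{T}, $T\le C\delta_*$. For small $\delta_*$ we get $\delta\le\delta_0$ and $(1+T)^2<\tau$.

In case (b) with $k\ge2$, take $\tau=4$ and $b_0=1/9$. As $\sigma\to0$, both $b$ and $\delta$ tend to zero. Choosing $L_0$ large and then $\sigma_0$ small, we get $\delta\le\delta_0$ and $\int|n|\le(1+\eps)M$ for all $L\ge L_0$. Then \eqref{T} gives $T\le1-\eps^2$, so again $(1+T)^2<\tau$.

In both cases, Lemma \ref{lem:sign} provides $L_1>L_0$ such that, on the boundary of $[a,\tau a]\times[L_0,L_1]$,
\begin{equation}\label{miranda}
\alpha(a,L)<a<\alpha(\tau a,L),\qquad c(b,L_1)<0<c(b,L_0).
\end{equation}
The map $(\alpha-a,c)$ therefore has non-zero Brouwer degree on this rectangle, and so it has a zero.

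The symmetry group of the resulting pattern is closed, contains $D_k$, and fixes the barycenter of $v$. If it were larger than $D_k$, it would contain a rotation by an angle in $[2\pi/(3k),\pi/k]$. Such a rotation sends $0$ to a point at distance at least $L/3$ from $P$. By \eqref{close}, $v$ is small there, whereas $v(0)\ge U(0)/2\ge1/2$. This is a contradiction.

For $k=1$, take $P=\{0\}$, $S=\R^2$ and $\delta=b(1-\sigma)$. The proof of Lemma \ref{lem:red} works in the space of radial functions, with $c=0$. The first pair of inequalities in \eqref{miranda} holds as before, and the intermediate value theorem gives $\alpha=a$.
\end{proof}

\subsection{Periodic solutions}

\begin{theorem}\label{th:periodic}
Under the hypotheses of Theorem \ref{th:polygon} with $k=4$, there are $q_0$ and a compact connected set of triples $(q,u,v)$ whose projection on the first coordinate is $[q_0,\infty]$. The topology is that of locally uniform convergence. For $q<\infty$, the pair $(u,v)$ is a $D_4$-symmetric solution of \eqref{GS} with period $2q$ in both variables. For $q=\infty$, it is a pattern with symmetry group $D_4$.
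\end{theorem}

\begin{proof}
Let $(b,L)$ range over the rectangle in \eqref{miranda}. Replace $P$ by $P+2q\mathbb Z^2$, the cell $S$ by the new Voronoi cell of $0$, and $N$ by its periodization. The group generated by $D_4$ and the translations leaves $N$ invariant and permutes the cells transitively.

For $q\ge q_0$ with $q_0$ large, the new set is $L$-separated and the sum in \eqref{count} is at most $5$. So \eqref{tail} and \eqref{count} hold. These are the only properties of $P$ used in the contraction argument of Lemma \ref{lem:red}. That proof therefore gives a solution of \eqref{proj} that is continuous in $(b,L,q)$, up to and including $q=\infty$.

After increasing $q_0$, the strict inequalities \eqref{miranda} hold for all $q\in[q_0,\infty]$. By the Leray-Schauder continuation principle, there is a compact connected set of zeros of $(\alpha-a,c)$ that joins $q=q_0$ to $q=\infty$. Each zero gives a solution $(\hat u,\hat v)$ as before, which we translate so that the polygon is centered at the origin.
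\end{proof}

\subsection{Radial symmetry for small $\sigma$}

\begin{theorem}\label{th:rigid}
For every $\eps>0$ there is $\sigma_0>0$ such that the following hold for $\sigma<\sigma_0$.
\begin{enumerate}
\item[(a)] If $a\log(1/\sigma)\ge(1+\eps)\pi/M$, there is no pattern.
\item[(b)] If $a\log(1/\sigma)\ge(1+\eps)\pi/(2M)$, every pattern is radial.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider any sequence of patterns with $\sigma\to0$ and $a\log(1/\sigma)\ge(1+\eps)\pi/(2M)$. All limits and $o(1)$ terms refer to this sequence. Let $N=uv^2$, $\ell=\log(1/\sigma)/(4\pi)$ and $U=U_0$. By Lemma \ref{lem:basic}, $1/C\le a\ell\le C$, so $a\to0$.

\emph{Step 1: bounds.} On any fixed disc we have $G_\sigma\ge(1-o(1))\ell$. For $0<\gamma<1/2$,
\begin{equation}\label{log}
G_\sigma\ge(1-2\gamma-o(1))\,\ell\quad\text{on }B_{2\sigma^{-\gamma}}.
\end{equation}
Since $aG_\sigma*N<1$, the integral of $N$ over any disc of radius $\sigma^{-1/4}$ is at most $C$. Hence $v=G_1*N$ is bounded in $L^4$ on unit discs, and $N\le v^2$ is bounded in $L^2$ on unit discs. It follows that $v$, $N$ and $\nabla v$ are uniformly bounded.

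We have $|\nabla G_\sigma|\le1/|x|$ everywhere, and $|\nabla G_\sigma|\le C\sigma^{1/4}G_\sigma$ for $|x|\ge\sigma^{-1/4}$. Thus $|\nabla u|\le C(a+\sigma^{1/4})\to0$.

\emph{Step 2: decomposition into spots.} Any sequence of translates of $(u,v)$ has a subsequence that converges in $C^1_{\rm loc}$ to a pair $(u_\infty,V)$. Here $u_\infty\in[0,1]$ is constant, $V\ge0$ is bounded and Lipschitz, and
\[
-\Delta V+V=u_\infty V^2,\qquad\int u_\infty V^2\le C .
\]
By Proposition \ref{prop:U}, either $V=0$, or $V=U(\cdot-y)/u_\infty$ for some $y$ and $u_\infty\ge1/C$.

Take $b_0=1/9$ and $\Upsilon=(r_0^2-|x|^2)_+$, so that $\partial_1\Upsilon=-2Z$. The function $U^2*\Upsilon$ has a single critical point, a non-degenerate maximum at $0$. Let $P$ be the set of critical points $p$ of $N*\Upsilon$ with $v(p)>1/2$. In a non-zero limit, exactly one point of $P$ stays at bounded distance, and it converges to $y$. Also $\max v\ge1$. Arguing by contradiction along subsequences, we obtain the following facts.
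\begin{itemize}
\item The set $P$ is finite and non-empty, and its minimal distance tends to infinity.
\item Uniformly in $p\in P$, we have $u(p)\ge1/C$, and $u(p)N(p+\cdot)\to U^2$ locally uniformly.
\item We have $v\le1/10$ at all points beyond a fixed distance from $P$.
\end{itemize}
The last fact and the maximum principle give $v\le C\sum_pe^{-9|x-p|/10}$. Hence $N\le C\langle x-p\rangle^2e^{-9|x-p|/5}$ on the Voronoi cell $S_p$, and
\begin{equation}\label{spots}
\max_{p\in P}\big\|(\one_{S_p}N)(p+\cdot)-U^2/u(p)\big\|_X\to0 .
\end{equation}

\emph{Step 3: separation.} For $p\in P$, \eqref{rep} and \eqref{spots} give $1-u(p)\ge(1-o(1))a\ell M/u(p)$. Since $u(1-u)\le1/4$, we get $4a\ell M\le1+o(1)$. This proves (a).

Suppose that $p\ne p'$ are points of $P$ with $|p-p'|\le\sigma^{-\gamma}$, labeled so that $u(p)\ge u(p')$. By \eqref{log},
\[
1-u(p)\ge(2-2\gamma-o(1))\,a\ell M/u(p).
\]
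So $8(1-\gamma)a\ell M\le1+o(1)$, whereas $8a\ell M\ge1+\eps$ by assumption. Fix $\gamma\in(0,1/2)$ with $(1-\gamma)(1+\eps)>1$. Then $P$ is eventually $\sigma^{-\gamma}$-separated.

Put $J_{pp'}=aJ(|p-p'|)$. From now on, sums run over $p'\in P\setminus\{p\}$. Lemma \ref{lem:kernel}(a) and a dyadic summation give, uniformly in $p$ and $p'$,
\begin{equation}\label{small}
\sum J_{pp'}\le Ca\sigma^{2\gamma}\log(1/\sigma)=o(1),\qquad e^{-|p-p'|/3}=o(1)J_{pp'}.
\end{equation}

\emph{Step 4: a discrete maximum principle.} Fix any orthonormal coordinates. For $p\in P$ let $u_0=u(p)+av(p)$, which lies in $[1/C,1]$. Translate $p$ to the origin, replace $N$ by $u_0N$, and put $b=a/u_0^2$. By \eqref{rep}, the function $w$ of Section \ref{sec:force} is then $1-(u+av)/u_0$. By Step 1, \eqref{spots} and the definition of $P$, these data form an $o(1)$-cluster with $c=0$ and $m_*\le C$.

Define
\[
t_p=\max_{p'\in P}p_1'-p_1\ge0,\qquad\omega_p=\big\|[(\one_{S_p}N)(p+\cdot)]\big\| .
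\]
For the cluster based at $p$, the number $h$ attached to $p'$ is $t_{p'}-t_p$. We apply Lemma \ref{lem:force}, using \eqref{small} and $\widetilde J\le CJ$. In \eqref{F2} we keep the terms containing $t_{p'}$ on the left, and we insert the result into \eqref{F1}. This gives a constant $C_0\ge1$ such that, for all $p\in P$,
\begin{equation}\label{discrete}
\sum J_{pp'}t_{p'}\le C_0\sum J_{pp'}(t_p+\omega_{p'}),\qquad \omega_p\le C_0\sum J_{pp'}(t_p+\omega_{p'}).
\end{equation}
For $s>0$ let $\vartheta(s)=\max_p\omega_p/(t_p+s)$. This function is continuous and tends to zero as $s\to\infty$. Suppose that $\vartheta(s)\le1/(2C_0)$. The first inequality in \eqref{discrete} then gives
\begin{equation}\label{harnack}
\sum J_{pp'}t_{p'}\le(2C_0t_p+s)\sum J_{pp'}.
\end{equation}
The second one gives $\omega_p\le C(t_p+s)\sum J_{pp'}$. By \eqref{small}, it follows that $\vartheta(s)\le1/(4C_0)$ far enough along the sequence, independently of $s$ and of the coordinates. By continuity, this bound and \eqref{harnack} hold for every $s>0$.

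Choose $p$ with $t_p=0$ and let $s\to0$. We obtain $\omega_p=0$, and $t_{p'}=0$ for all $p'$. Since the coordinates were arbitrary, $P$ is a single point and $N$ is symmetric about every line through it. By \eqref{rep}, the pattern is radial.
\end{proof}

\subsection{The thresholds}

\begin{theorem}\label{th:main}
For a given $\sigma>0$, the system \eqref{GS} has a non-radial pattern for some $a>0$ if and only if $\sigma<1$. For $0<\sigma<1$, the thresholds $\Lambda_\pm$ satisfy \eqref{main1} and \eqref{main2}.
\end{theorem}

\begin{proof}
Theorem \ref{th:coop} excludes $\sigma\ge1$. Theorem \ref{th:polygon}(a) with $a_0=1/9$ and $k=2$ gives the lower bound in \eqref{main1}, and Lemma \ref{lem:basic} gives the upper bound.

For each $a_0<2/9$, Theorem \ref{th:polygon}(a) also shows that $\Lambda_-(\sigma)\ge a_0$ when $\sigma$ is close to $1$. This proves the first limit in \eqref{main2}. The second follows from Theorem \ref{th:polygon}(b) with $k=2$ and Theorem \ref{th:rigid}(b).
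\end{proof}

\section{Conclusion and Future Directions}

The line $\lambda_1\lambda_2=1$ is the exact boundary of symmetry breaking for localized patterns of the planar Gray-Scott system. Below this line, we have located the region of non-radial patterns up to an absolute factor in $\lambda_1$, and sharply at both of its ends. For small $\sigma$, Theorems \ref{th:polygon} and \ref{th:rigid} separate three regimes according to the value of $a\log(1/\sigma)$. Non-radial patterns exist below $\pi/(2M)$. Between $\pi/(2M)$ and $\pi/M$ there are patterns, but only radial ones. Above $\pi/M$ there are none.

Several questions remain open. We do not know whether $\Lambda_-=\Lambda_+$ for fixed $\sigma\in(0,1)$. The constant $\delta_*$ is not explicit, so our results do not reproduce the ring and the leaf of \cite{CB} at their specific parameter values. Unlike \cite{CB}, we do not prove local uniqueness, and our periodic families are connected sets rather than smooth curves. Finally, we have not addressed stability, or patterns whose symmetry group is cyclic.

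\appendix
\section{Proof of Lemma \ref{lem:kernel}}\label{app}

(a) The first inequality follows from \eqref{K0}. For $\sigma\le1/2$, the substitution $z=\sqrt\mu\langle r\rangle$ gives
\[
J(r)\le C\langle r\rangle^{-2}\int_{\sqrt\sigma r}^\infty zK_0(z)\,dz\le C\langle r\rangle^{-2}e^{-\sqrt\sigma r/2}.
\]
For $\sigma\ge1/2$ we have $J(r)\le C(1-\sigma)e^{-\sqrt\sigma r}$. In both cases $J(r)\le C(1-\sigma)\langle r\rangle^{-2}e^{-\sqrt\sigma r/2}$. This majorant grows by a factor of at most $\langle s\rangle^2e^{s/2}$ when $r$ is replaced by $(r-s)_+$. So it also bounds $\widetilde J$, up to a constant.

Let $\sigma\le1/64$. The integrand defining $j$ decreases in $\mu$, so $J$ is comparable to the integral over $\mu\in[\sigma,1/4]$. Then \eqref{K0} gives $J(r-s)\le C\langle s\rangle e^{s/2}J(r)$, whence $\widetilde J\le CJ$. The range $\mu\in[1/64,1/32]$ gives the lower bound.

(b) By \eqref{K0}, $j(r)\le e(1+1/r)^{1/2}J(r)$. Hence $|\partial_iH(x)|\le C\langle x_i\rangle J(|x|)\le C(1-\sigma)$. By (a),
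\[
\langle z_i-y_i\rangle J(|z-y|)\le\langle z_i\rangle\langle y\rangle^2e^{|y|}J(|z|),
\]
and we integrate this against $|f(y)|$.

(c) Splitting $f$ into its even and odd parts, we may assume that $f$ is even or odd. Let $\Psi=H*f$. Integrating $\partial_1\Psi$ along the segment from $\rho x-p$ to $x-p$ and using (b), we get
\[
|\Psi(x-p)-\Psi(\rho x-p)|\le C\jx^2\langle p_1\rangle J(|p|-|x|)\|f\| .
\]
This suffices if $|p_1|\ge1$, or if $f$ is odd, since then $\|[f]\|=2\|f\|$. If $f$ is even and $|p_1|\le1$, then $\Psi(\rho x-p)=\Psi(x-\rho p)$. We integrate instead along the segment from $x-\rho p$ to $x-p$. It has length $2|p_1|$, and on it $|\partial_1\Psi|\le C\jx J(|p|-|x|-2)\|f\|$. The claim follows from (a).

(d) The upper bound follows from (b). For the lower bound, write
\[
-W'(r)=\int\Xi(y)\,(r-y_1)\,j(|re_1-y|)\,dy .
\]
The integrand is non-negative for $y_1\le r$, and the disc $B_1$ contributes at least $(r-1)J(r)/C_1$. By (b), the half-plane $y_1>r$ contributes at most
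\[
C\langle r\rangle J(r)\,\|\Xi\one_{\{y_1>r\}}\|\le C\langle r\rangle J(r)e^{-r/8}
\]
in absolute value. This proves the claim for large $r$. \qed

\end{document}
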